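\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\psign}{\mathord{+}}
\newcommand{\msign}{\mathord{-}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\interval}{\mathbb{I}}

\begin{document}

\title{A short proof that the localic compact interval\\ is an interval object}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short, elementary proof of Vickers's theorem that the locale $[-1,1]$
  is the free iterative midpoint algebra on two points.
  The proof is valid in any elementary topos with natural numbers object.
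  It uses the binary expansion map $c\colon 2^\omega\to[-1,1]$,
  but needs no formula for $c^\ast$ or its right adjoint, and no theory of proper maps.
\end{abstract}

\section{Introduction}

Escard\'o and Simpson~\cite{ES01,ES25} characterize the closed interval by a universal
property: it is generated freely from its two endpoints by taking midpoints,
infinitely iterated ones included.
They identify the resulting \emph{interval objects} in sets, in topological spaces
and in elementary toposes.
Vickers~\cite{Vickers} proves that the locale $\interval=[-1,1]$ is an interval object
in the category $\Loc$ of locales.
His theorem is constructive, so neither $\interval$ nor Cantor space $2^\omega$
may be assumed to have enough points.

Given an iterative midpoint algebra $A$ with two chosen points, one has at once a map
$M\colon 2^\omega\to A$, and Vickers obtains the required $\interval\to A$ by factoring $M$
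through the binary expansion map $c\colon 2^\omega\to\interval$.
Most of his paper goes into understanding $c$.%
\footnote{Our comparisons and section references are to the arXiv version of~\cite{Vickers}.}
He constructs it using a ball domain and calculates $c^\ast$ on half-open intervals.
He then presents the frame of Cantor space as a preframe, in order to define the right adjoint
of $c^\ast$ and verify that $c$ is a proper surjection.

The purpose of this note is to show that these calculations can all be omitted.
We keep the plan of factoring $M$ through $c$, and observe that one evident fact about $c$
is enough to carry it out:
it sends the $2^n$ cylinders of length $n$ into the $2^n$ equal closed subintervals of $[-1,1]$,
and it attains their endpoints.
The sections are as follows.

Sections~\ref{sec:alg} and~\ref{sec:prelim} fix the definitions and the basic facts about locales
that we assume.

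Section~\ref{sec:iter} proves that $\interval$ is iterative, by the usual nested interval argument.
This replaces the localic completions and ball domains of~\cite[Section~4]{Vickers}.

Section~\ref{sec:surj} shows that $c$ and $c\times c$ are surjections,
simply because they are dense maps from compact locales to regular ones.
The principle is standard (see~\cite[III.1]{Johnstone}, and~\cite{Curi} for a constructive
treatment), and we include its proof.
It replaces~\cite[Sections~3, 5 and~6]{Vickers}.
(A frame version of binary expansion is also studied in~\cite{AUZ}, for a different purpose.)

Section~\ref{sec:coeq} shows that $c$ is a coequalizer.
The statement, and the idea of enlarging a cylinder on both sides,
are from~\cite[Section~7]{Vickers}.
By working with cylinders of one fixed length we avoid the formulae for $c^\ast$ used there.

Section~\ref{sec:main} proves the theorem.
Its algebra is that of~\cite[Section~8]{Vickers},
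shortened so that streams with a third digit $0$ are not needed.

\section{Iterative midpoint algebras}\label{sec:alg}

The following notions are due to Escard\'o and Simpson, and we use them in $\Loc$.
Variables in equations stand for generalized points.

\begin{definition}
  A \emph{midpoint algebra} is a locale $A$ with a map $\oplus\colon A\times A\to A$
  that is idempotent, commutative and medial:
  \[
    x\oplus x=x,\qquad x\oplus y=y\oplus x,\qquad
    (x\oplus y)\oplus(z\oplus w)=(x\oplus z)\oplus(y\oplus w).
  \]
  A \emph{homomorphism} is a map preserving $\oplus$.
  The algebra is \emph{iterative} if, for each locale $X$ and maps $h\colon X\to A$ and
  $t\colon X\to X$, exactly one map $M\colon X\to A$ satisfies
  \[
    M(x)=h(x)\oplus M(t(x)).
  \]
\end{definition}

Mediality and idempotence give the identity
\begin{equation}\label{eq:carry}
  (x\oplus y)\oplus(x\oplus z)=x\oplus(y\oplus z).
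\end{equation}

\begin{definition}\label{def:interval}
  An \emph{interval object} is an iterative midpoint algebra $I$ with points $x_{\msign},x_{\psign}$
  such that, for each iterative midpoint algebra $A$ with points $a_{\msign},a_{\psign}$,
  exactly one homomorphism $N\colon I\to A$ has $N(x_{\pm})=a_{\pm}$.
\end{definition}

As in~\cite{Vickers}, $A$ is not required to be cancellative or to satisfy any separation axiom.
We make $\interval$ a midpoint algebra by $x\oplus y=(x+y)/2$,
and we identify the signs $\msign,\psign$ with its endpoints $-1,1$.

\section{Preliminary remarks on locales}\label{sec:prelim}

We use neither excluded middle nor choice. For background see~\cite{Johnstone,Manuell}.

A map $f$ is a \emph{surjection} if the frame homomorphism $f^\ast$ is injective;
surjections are epimorphisms.
It is \emph{dense} if $f^\ast U=0$ implies $U=0$.
A locale is \emph{compact} if every directed family of opens with join $1$ contains $1$.
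We write $U'\prec U$ if there is an open $Z$ with $U'\wedge Z=0$ and $U\vee Z=1$.
The opens $U'\prec U$ form a directed family,
and the locale is \emph{regular} if their join is always $U$.

\medskip\noindent\textbf{The interval.}
A map $f\colon X\to\mathbb{R}$ is a Dedekind section in the frame of $X$.
That is, it consists of opens $[q<f]$ and $[f<q]$, for rational $q$, that are
\begin{center}
\begin{tabular}{ll}
  inhabited: & $\bigvee_q[q<f]=1=\bigvee_q[f<q]$;\\[2pt]
  rounded:   & $[p<f]=\bigvee_{q>p}[q<f]$ and $[f<q]=\bigvee_{p<q}[f<p]$;\\[2pt]
  disjoint:  & $[q<f]\wedge[f<q]=0$;\\[2pt]
  located:   & $[p<f]\vee[f<q]=1$ whenever $p<q$.
\end{tabular}
\end{center}
These maps form a partially ordered $\mathbb{Q}$-vector space, naturally in $X$.
Here $f\leq g$ means $[q<f]\leq[q<g]$ for all $q$,
or equivalently $[g<q]\leq[f<q]$ for all $q$.
The maps into $\interval$ are those with $-1\leq f\leq 1$.

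The rational open intervals that meet $[-1,1]$ give a base for $\interval$,
and their products give a base for $\interval\times\interval$.
Both locales are regular, since $(p',q')\prec(p,q)$ when $p<p'<q'<q$, and likewise for rectangles.

\medskip\noindent\textbf{Cantor space.}
$2^\omega$ is the locale of streams of signs.
Its frame is the ideal completion of the free Boolean algebra on countably many generators,
so it is compact.
So too is $2^\omega\times 2^\omega\cong 2^\omega$.
A \emph{word} $w$ is a finite sequence of signs, of length $|w|$.
The \emph{cylinder} $\up w$ is the open of streams beginning with $w$,
and $s\mapsto ws$ is an isomorphism $2^\omega\cong\up w$.
The cylinders form a base, and those of any fixed length partition $2^\omega$.
We write $\msign^\omega$ and $\psign^\omega$ for the two constant streams.

\section{$\interval$ is iterative}\label{sec:iter}

\begin{proposition}\label{prop:iter}
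  $\interval$ is an iterative midpoint algebra.
\end{proposition}
\begin{proof}
  Given $h\colon X\to\interval$ and $t\colon X\to X$, we must show that the monotone operator
  $Tf=\frac12(h+f\circ t)$ on $\Loc(X,\interval)$ has a unique fixed point.
  Starting from the two constant maps, put $l_n=T^n(-1)$ and $u_n=T^n(1)$.
  By induction,
  \[
    l_n\leq l_{n+1}\leq u_{n+1}\leq u_n
    \qquad\text{and}\qquad u_n=l_n+2^{1-n}.
  \]
  Define
  \[
    [q<M]=\bigvee_n[q<l_n],\qquad [M<q]=\bigvee_n[u_n<q].
  \]
  These families are inhabited and rounded because those of $l_n$ and $u_n$ are,
  and they are disjoint because $l_n\leq u_k$ for all $n,k$.
  They are located because, if $p<q-2^{1-n}$, then
  \[
    1=[p<l_n]\vee[l_n<q-2^{1-n}]=[p<l_n]\vee[u_n<q].
  \]
  So they define a map $M\colon X\to\mathbb{R}$.

  By construction, a map $f$ satisfies $l_n\leq f\leq u_n$ for all $n$ if and only if
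  $M\leq f\leq M$, that is, $f=M$.
  In particular $M$ lands in $\interval$.
  Since $T$ is monotone, $TM$ satisfies these bounds, and so does every fixed point of $T$.
  Hence $M$ is the unique fixed point.
\end{proof}

\section{$c$ and $c\times c$ are surjections}\label{sec:surj}

Let $A$ be an iterative midpoint algebra with points $a_{\msign},a_{\psign}$.
Iterativity, with $X=2^\omega$, gives a unique map $M\colon 2^\omega\to A$ such that,
for each sign $\sigma$,
\begin{equation}\label{eq:M}
  M(\sigma s)=a_\sigma\oplus M(s).
\end{equation}

\begin{lemma}\label{lem:M}
  $M(\sigma^\omega)=a_\sigma$, and $M(v\msign\psign^\omega)=M(v\psign\msign^\omega)$ for every word $v$.
\end{lemma}
\begin{proof}
  Both $M(\sigma^\omega)$ and $a_\sigma$ solve $z=a_\sigma\oplus z$,
  so they are equal by iterativity with $X=1$.
  For empty $v$ the second claim now reads $a_{\msign}\oplus a_{\psign}=a_{\psign}\oplus a_{\msign}$,
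  and the general case follows from~\eqref{eq:M} by induction on $|v|$.
\end{proof}

We write $c\colon 2^\omega\to\interval$ for the map $M$ in the case $A=\interval$, $a_{\pm}=\pm1$.
For a word $w$ of length $n$, equation~\eqref{eq:M} gives
\[
  c(ws)=\sum_{i=1}^n 2^{-i}w_i+2^{-n}c(s).
\]
Hence $c$ maps $\up w$ into the closed interval
\[
  I_w=[\,c(w\msign^\omega),\;c(w\psign^\omega)\,],
\]
which has dyadic rational endpoints and length $2^{1-n}$.
As $I_{w\msign}$ and $I_{w\psign}$ are the two halves of $I_w$, the words of length $n$
correspond bijectively to the pieces of the subdivision of $[-1,1]$ into $2^n$ equal parts.

\begin{lemma}\label{lem:dense}
  A dense map $f\colon X\to Y$, with $X$ compact and $Y$ regular, is a surjection.
\end{lemma}
\begin{proof}
  First we show that $f^\ast W=1$ implies $W=1$.
  By regularity and compactness, $f^\ast W'=1$ for some $W'\prec W$.
  Take $Z$ with $W'\wedge Z=0$ and $W\vee Z=1$.
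  Then $f^\ast Z=0$, so $Z=0$ by density, and $W=1$.

  Now suppose $f^\ast U\leq f^\ast V$.
  Given $U'\prec U$, take $Z$ with $U'\wedge Z=0$ and $U\vee Z=1$.
  Then $f^\ast(V\vee Z)=1$, so $V\vee Z=1$, and therefore $U'\leq V$.
  By regularity $U\leq V$.
\end{proof}

\begin{proposition}\label{prop:surj}
  $c$ and $c\times c$ are surjections.
\end{proposition}
\begin{proof}
  Every basic open of $\interval$ contains a dyadic rational of $[-1,1]$.
  This is an endpoint of some $I_w$, and so is the image of a point of $2^\omega$.
  Thus if $c^\ast U=0$ then no basic open lies below $U$, and $U=0$.
  The same reasoning with rectangles shows that $c\times c$ is dense.
  Lemma~\ref{lem:dense} applies to both maps.
\end{proof}

\section{$c$ is a coequalizer}\label{sec:coeq}

\begin{proposition}\label{prop:coeq}
  Let $Y$ be any locale, and let $f\colon 2^\omega\to Y$ satisfy
  $f(v\msign\psign^\omega)=f(v\psign\msign^\omega)$ for every word $v$.
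  Then $f=g\circ c$ for a unique map $g\colon\interval\to Y$.
\end{proposition}
\begin{proof}
  Since $c^\ast$ is an injective frame homomorphism, it suffices to show that each open
  $W=f^\ast U$ is in its image.
  For this it is enough to find, for each cylinder $\up w\leq W$, an open $V$ with
  $\up w\leq c^\ast V\leq W$; for then $W=c^\ast\bigvee\{V\mid c^\ast V\leq W\}$.

  Write $I_w=[p,q]$.
  If $p>-1$ then $w$ contains a $\psign$, so $w\msign^\omega=v\psign\msign^\omega$ for some word $v$.
  This point lies in $W$, and by the hypothesis on $f$ so does $v\msign\psign^\omega$.
  Hence $\up w'\leq W$ for every sufficiently long prefix $w'$ of $v\msign\psign^\omega$.
  For such $w'$ the right endpoint of $I_{w'}$ is
  $c(v\msign\psign^\omega)=c(v\psign\msign^\omega)=p$, by Lemma~\ref{lem:M}.
  Symmetrically, if $q<1$ then $\up w'\leq W$ for every sufficiently long $w'$
  such that $I_{w'}$ has left endpoint $q$.

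  Fix $n\geq|w|$ large enough for both, and put
  \[
    V=(p-2^{1-n},\;q+2^{1-n}).
  \]
  Since $c$ maps $\up w$ into $[p,q]$, we have $\up w\leq c^\ast V$.
  Now let $w'$ be any word of length $n$.
  Comparing rational endpoints, we find three cases:
  $w'$ extends $w$; or $I_{w'}$ abuts $[p,q]$ on the left or right; or $I_{w'}$ is disjoint from $V$.
  In the first two $\up w'\leq W$, and in the third $\up w'\wedge c^\ast V=0$.
  The cylinders of length $n$ cover $2^\omega$, so $c^\ast V\leq W$.
\end{proof}

Together with Lemma~\ref{lem:M}, this says that $c$ is the coequalizer of the two maps
$v\mapsto v\msign\psign^\omega$ and $v\mapsto v\psign\msign^\omega$ from the discrete locale of words.

\section{$\interval$ is an interval object in $\Loc$}\label{sec:main}

Let $A$, $a_{\pm}$ and $M$ be as in Section~\ref{sec:surj}.
By Lemma~\ref{lem:M} and Proposition~\ref{prop:coeq}, there is a unique map
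$N\colon\interval\to A$ with $N\circ c=M$.

\begin{lemma}\label{lem:N}
  For all signs $\sigma,\tau$ we have
  $N((\sigma\oplus\tau)\oplus x)=(a_\sigma\oplus a_\tau)\oplus N(x)$.
\end{lemma}
\begin{proof}
  Since $c$ is a surjection, we may assume that $x$ is a value of $c$.
  When $\sigma=\tau$ the claim is
  \begin{equation}\label{eq:N}
    N(\sigma\oplus x)=a_\sigma\oplus N(x),
  \end{equation}
  and for $x=c(s)$ this is just~\eqref{eq:M}.

  When $\sigma\neq\tau$, the cylinders $\up\sigma$ and $\up\tau$ cover $2^\omega$,
  so by commutativity it suffices to treat $x=c(\sigma s)=\sigma\oplus y$, where $y=c(s)$.
  Then
  \begin{align*}
    N((\sigma\oplus\tau)\oplus x)
      &=N(\sigma\oplus(\tau\oplus y))
        &&\text{by~\eqref{eq:carry} in $\interval$}\\
      &=a_\sigma\oplus(a_\tau\oplus N(y))
        &&\text{by~\eqref{eq:N}, twice}\\
      &=(a_\sigma\oplus a_\tau)\oplus(a_\sigma\oplus N(y))
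        &&\text{by~\eqref{eq:carry} in $A$}\\
      &=(a_\sigma\oplus a_\tau)\oplus N(x)
        &&\text{by~\eqref{eq:N}.}
  \end{align*}
\end{proof}

\begin{theorem}[Vickers]
  The locale $\interval$, with the points $-1$ and $1$, is an interval object in $\Loc$.
\end{theorem}
\begin{proof}
  $\interval$ is iterative by Proposition~\ref{prop:iter},
  and $N(\pm1)=M(\pm^\omega)=a_{\pm}$ by Lemma~\ref{lem:M}.

  To see that $N$ is a homomorphism, consider the two maps $2^\omega\times2^\omega\to A$ given by
  \[
    (s,s')\mapsto N(c(s)\oplus c(s'))
    \qquad\text{and}\qquad
    (s,s')\mapsto M(s)\oplus M(s').
  \]
  Each is a solution $H$ of
  \[
    H(\sigma s,\tau s')=(a_\sigma\oplus a_\tau)\oplus H(s,s'),
  \]
  the first by mediality in $\interval$ and Lemma~\ref{lem:N},
  the second by~\eqref{eq:M} and mediality in $A$.
  They are therefore equal, by iterativity of $A$ with
  $h(\sigma s,\tau s')=a_\sigma\oplus a_\tau$ and $t(\sigma s,\tau s')=(s,s')$.
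  Since $M=N\circ c$ and $c\times c$ is a surjection, it follows that $N(x\oplus y)=N(x)\oplus N(y)$.

  Finally, if $N'$ is any homomorphism with $N'(\pm1)=a_{\pm}$,
  then $N'\circ c$ satisfies~\eqref{eq:M}.
  So $N'\circ c=M$, and $N'=N$.
\end{proof}

\section{Conclusions}

The theorem, and with it the description of $c$ as a coequalizer, has been derived from
the definition of the reals and the compactness of Cantor space.
Compactness was used once, in Lemma~\ref{lem:dense}.
Points of $2^\omega$ were needed only for the eventually constant streams,
and every case distinction concerned words or rationals.
The proof is therefore valid in any elementary topos with natural numbers object.

Vickers also shows that $c$ is proper in the sense of Vermeulen~\cite{Vermeulen},
and uses this to pass from $c$ to $c\times c$.
We had no need of it, because density is as easy to check for $c\times c$ as for $c$.
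If properness is wanted, it follows from the general theory:
$c$ is the composite of its graph, a closed embedding in $2^\omega\times\interval$,
with the projection along the compact locale $2^\omega$, and both of these are proper.

\begin{thebibliography}{9}

\bibitem{AUZ}
F.~\'Avila, J.~Urenda and A.~Zald\'{\i}var,
\emph{On the Cantor and Hilbert cube frames and the Alexandroff--Hausdorff theorem},
arXiv:2102.01794, 2021.

\bibitem{Curi}
G.~Curi,
\emph{Constructive strong regularity and the extension property of a compactification},
arXiv:2105.07457, 2021.

\bibitem{ES01}
M.~H. Escard\'o and A.~K. Simpson,
\emph{A universal characterization of the closed Euclidean interval},
Proceedings of the 16th Annual IEEE Symposium on Logic in Computer Science, 2001, pp.~115--125.

\bibitem{ES25}
M.~H. Escard\'o and A.~K. Simpson,
\emph{Euclidean interval objects in categories with finite products},
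arXiv:2504.21551, 2025.

\bibitem{Johnstone}
P.~T. Johnstone,
\emph{Stone Spaces},
Cambridge Studies in Advanced Mathematics, vol.~3, Cambridge University Press, 1982.

\bibitem{Manuell}
G.~Manuell,
\emph{Pointfree topology and constructive mathematics},
arXiv:2304.06000, 2023.

\bibitem{Vermeulen}
J.~J.~C. Vermeulen,
\emph{Proper maps of locales},
Journal of Pure and Applied Algebra \textbf{92} (1994), 79--107.

\bibitem{Vickers}
S.~Vickers,
\emph{The localic compact interval is an Escard\'o-Simpson interval object},
Mathematical Logic Quarterly \textbf{63} (2017), no.~6, 614--629; arXiv:1506.07995.

\end{thebibliography}

\end{document}
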